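\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem*{propoA}{Proposition A}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Tm}{\mathcal{T}_{\mathrm{max}}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the mild representation]{Transport equations with an invariant Radon measure: a short proof of the mild representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arlotti, Banasiak and Lods proved that, for a Lipschitz field preserving a Radon measure, an integrable function has an integrable weak derivative along the field exactly when it has a representative which is absolutely continuous along almost every characteristic, with integrable derivative. We derive both implications from one identity, which is an instance of Fubini's theorem. The proof needs no boundary measures, no approximation in the graph norm and no distinction between finite and infinite characteristics. We then recover the traces, the no-reentry semigroup and Green's formula.
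\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator underlying the transport problem
\begin{equation}\label{pb}
\partial_t f+\ff\cdot\nabla_x f=0\ \text{ in }\Omega\times(0,\infty),\qquad
f_{|\Gamma_-}=u,\qquad f(\cdot,0)=f_0,
\end{equation}
where $\Omega\subset\R^N$ is open and $\Gamma_-$ is the part of $\partial\Omega$ through which the characteristics of $\ff$ enter. To give a meaning to the boundary condition in $L^1(\Omega,\mu)$, one has to know that a weak derivative along $\ff$ is a true derivative on almost every characteristic. This is the main theorem of Arlotti, Banasiak and Lods \cite[Theorem 3.6]{ABL}, and our purpose is to give it a short proof.

\subsection{General assumption and earlier work}
The field $\ff:\R^N\to\R^N$ is globally Lipschitz, with constant $\kappa$, and $(\Phi_t)_{t\in\R}$ is its flow. The measure $\mu$ is a positive Borel measure on $\R^N$ which is finite on compact sets, or the completion of such a measure. We ask no regularity of $\partial\Omega$. The only other hypothesis is that of \cite{ABL}.

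\begin{hyp}\label{inv}
Each map $\Phi_t$, $t\in\R$, preserves $\mu$.
\end{hyp}

For Lebesgue measure, problem \eqref{pb} was studied by Bardos \cite{Bardos} and by Beals and Protopopescu \cite{BP}, and weak solutions can be regularized by convolution in $\R^N$, as in \cite{DL}. For a singular measure that regularization is not available.

The proof in \cite{ABL} starts by constructing measures on the incoming and outgoing boundaries and disintegrating $\mu$ over them. It then mollifies $f$ along the characteristics, proves convergence in the graph norm, and extracts a representative from subsequences. In both implications it treats separately the curves with an entry point, those with only an exit point, and those with neither. Arlotti and Lods \cite{AL} later extended the theorem to $L^p$ by the same approach. These are the only proofs we know of for a general $\mu$.

\subsection{Presentation of the results}
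We prove the theorem in its original generality (Theorem \ref{main}). The idea is to compare the weak equation with the relation
\begin{equation}\label{fixed}
f(x)-f(\Phi_tx)=\int_0^t g(\Phi_sx)\dd s
\end{equation}
at one \emph{fixed} time $t$. Testing \eqref{fixed} against $\varphi$ is the same as testing the weak equation against $\int_0^t\varphi\circ\Phi_{-s}\dd s$. Thus the weak equation gives \eqref{fixed} with no passage to the limit, and Fubini's theorem then provides the representative. For the converse we divide the same identity by $t$ and let $t\to0$.

The ingredients are classical. The formula for the derivative of $\int_0^t\varphi\circ\Phi_{-s}\dd s$ is a basic fact about semigroups \cite[Lemma II.1.3]{EN}. Passing from weak to mild solutions by transporting the test function is the usual duality method; see \cite{Ball} and \cite[Section 8.1]{AGS}. Averages of test functions along the flow also occur in \cite[Lemma 3.12]{ABL}, where they serve to commute the operator with the mollification. Selecting a representative by short averages is familiar from the local ergodic theorem \cite{Wiener} and from Sobolev functions on lines \cite[Section 4.9]{EG}. Our contribution is to observe that these devices, used on the open set of points which stay in $\Omega$ up to time $t$, prove the whole theorem without reference to the boundary. None of the results just mentioned is assumed in the proof.

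\subsection{Plan of the paper}
Section \ref{sec:char} contains the notation and the identity. The theorem is stated and proved in Section \ref{sec:mild}, and its proof uses nothing that comes later. In Sections \ref{sec:trace} and \ref{sec:wp} we show that the trace and well-posedness results of \cite{ABL} can also be reached without the machinery we have removed. The Appendix shows that smooth test functions define the same operator.

\section{Integration along the flow}\label{sec:char}

\subsection{Characteristic curves}
The map $(x,t)\mapsto\Phi_tx$ is continuous, and $\Phi_{t+s}=\Phi_t\circ\Phi_s$.

\begin{defi}
For $x\in\R^N$ let $\tau_\pm(x)=\inf\{s>0\,;\ \Phi_{\pm s}x\notin\Omega\}\in[0,\infty]$. For $x\in\Omega$ let $I_x=(-\tau_-(x),\tau_+(x))$, and put
\[
\Lambda=\{(x,t)\,;\ x\in\Omega,\ t\in I_x\},\qquad
\Lambda_t=\{x\,;\ (x,t)\in\Lambda\}.
\]
\end{defi}

Thus $(x,t)\in\Lambda$ means that the compact arc $\{\Phi_{\theta t}x\,;\ 0\le\theta\le1\}$ lies in $\Omega$. It follows that $\Lambda$ and the sets $\Lambda_t$ are open, and that a compact subset of $\Omega$ lies in $\Lambda_t$ for all small $|t|$.

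\subsection{A duality identity}
Functions on $\Omega$ are extended by zero to $\R^N$. For Borel $h$, Tonelli's theorem and Assumption \ref{inv} give
\[
\int\!\!\int_{-n}^n|h(\Phi_sx)|\dd s\dd\mu(x)=2n\int|h|\dd\mu\qquad(n\ge1).
\]
So an integrable function is locally integrable in time along almost every trajectory. Also, almost every trajectory spends zero time in a given $\mu$-null set. Integrals along trajectories are therefore independent of the choice of representatives, for almost every $x$, and we take elements of $L^1$ to be Borel.

For $f,g\in L^1(\Omega,\mu)$ and $\varphi$ bounded and measurable, set
\[
R_t(x)=f(x)-f(\Phi_tx)-\int_0^tg(\Phi_sx)\dd s,\qquad
\varphi_t(x)=\int_0^t\varphi(\Phi_{-s}x)\dd s.
\]
Both are defined for all $t$ when $x$ is outside a Borel null set, and $R$ is Borel in $(x,t)$.

\begin{lemme}
For every $t\in\R$, the function $R_t$ is integrable and
\begin{equation}\label{key}
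\int\varphi\,R_t\dd\mu=\int_\Omega f\,(\varphi-\varphi\circ\Phi_{-t})\dd\mu-\int_\Omega g\,\varphi_t\dd\mu .
\end{equation}
\end{lemme}

\begin{proof}
By Assumption \ref{inv}, $\int\varphi\,(h\circ\Phi_s)\dd\mu=\int h\,(\varphi\circ\Phi_{-s})\dd\mu$ for integrable $h$. Use this with $h=f$ and $s=t$. Then use it with $h=g$ and integrate in $s$ from $0$ to $t$, by Fubini's theorem.
\end{proof}

\section{The maximal operator and its traces}

We keep the definitions of \cite[Section 3]{ABL}.

\begin{defi}[Test functions]
The class $\Y$ consists of the bounded measurable $\psi:\Omega\to\R$, compactly supported in $\Omega$, for which $s\mapsto\psi(\Phi_sx)$ is $C^1$ on $I_x$ for every $x\in\Omega$ and
\[
D\psi(x):=\frac{\mathrm d}{\mathrm ds}\psi(\Phi_sx)\Big|_{s=0}
\]
is bounded and measurable on $\Omega$.
\end{defi}

The support may be understood pointwise or up to a $\mu$-null set. The proof below covers both readings.

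\begin{defi}[Transport operator]
For $f,g\in L^1(\Omega,\mu)$, we write $f\in\D(\Tm)$ and $\Tm f=g$ when
\begin{equation}\label{weak}
\int_\Omega f\,D\psi\dd\mu=\int_\Omega g\,\psi\dd\mu\qquad\text{for all }\psi\in\Y.
\end{equation}
\end{defi}

Since $C_c^\infty(\Omega)\subset\Y$, there is at most one such $g$ for a given $f$.

\subsection{The mild representation}\label{sec:mild}

\begin{theo}[{\cite[Theorem 3.6]{ABL}}]\label{main}
For $f,g\in L^1(\Omega,\mu)$, the following two conditions are equivalent.
\begin{enumerate}
\item There is a function $f^\sharp$, equal to $f$ almost everywhere, such that for $\mu$-almost every $x\in\Omega$,
\begin{equation}\label{mild}
f^\sharp(\Phi_{t_1}x)-f^\sharp(\Phi_{t_2}x)=\int_{t_1}^{t_2}g(\Phi_sx)\dd s
\qquad\text{for all }t_1\le t_2\text{ in }I_x.
\end{equation}
\item $f\in\D(\Tm)$ and $\Tm f=g$.
\end{enumerate}
\end{theo}

\begin{proof}
$(2)\Rightarrow(1)$. Fix $t\in\R$ and $\varphi\in C_c^\infty(\Lambda_t)$. The function $\varphi_t$ is continuous. It vanishes outside the compact set $\{\Phi_{\theta t}x\,;\ x\in\operatorname{supp}\varphi,\ 0\le\theta\le1\}$, which lies in $\Omega$ by the definition of $\Lambda_t$. Moreover
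\[
\varphi_t(\Phi_rx)=\int_{r-t}^{r}\varphi(\Phi_sx)\dd s
\]
is $C^1$ in $r$. Hence $\varphi_t\in\Y$ and $D\varphi_t=\varphi-\varphi\circ\Phi_{-t}$. By \eqref{weak}, the right side of \eqref{key} is zero. As $\varphi$ is arbitrary and $\Lambda_t$ is open, $R_t=0$ almost everywhere on $\Lambda_t$.

This holds for each $t$. By Fubini's theorem on $\Lambda$, almost every $x\in\Omega$ therefore satisfies
\begin{equation}\label{ae}
f(\Phi_tx)=f(x)-\int_0^tg(\Phi_sx)\dd s\qquad\text{for almost every }t\in I_x,
\end{equation}
with a right side which is continuous in $t$. Define a Borel function on $\Omega$ by
\[
f^\sharp(z)=\lim_{n\to\infty}n\int_0^{1/n}f(\Phi_sz)\dd s
\]
where this limit exists in $\R$, and by $f^\sharp(z)=0$ elsewhere. If $x$ is as in \eqref{ae}, the continuity of the right side gives, for \emph{every} $t\in I_x$,
\[
f^\sharp(\Phi_tx)=\lim_{n\to\infty}n\int_t^{t+1/n}f(\Phi_sx)\dd s=f(x)-\int_0^tg(\Phi_sx)\dd s .
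\]
Taking $t=0$ shows that $f^\sharp(x)=f(x)$. Subtracting the values at $t_1$ and $t_2$ gives \eqref{mild}.

\smallskip
$(1)\Rightarrow(2)$. Let $\psi\in\Y$ have support $K$, and let $t>0$ be so small that $K\subset\Lambda_t\cap\Lambda_{-t}$. For almost every $x$, the functions $f$ and $f^\sharp$ agree at both $x$ and $\Phi_tx$. So \eqref{mild} gives $R_t=0$ almost everywhere on $K$, and \eqref{key} with $\varphi=\psi$ becomes
\begin{equation}\label{quot}
\int_\Omega f\,\frac{\psi-\psi\circ\Phi_{-t}}{t}\dd\mu=\int_\Omega g\,\frac{\psi_t}{t}\dd\mu .
\end{equation}
As $t\to0$, the two quotients tend to $D\psi$ and $\psi$ at each point of $\Omega$. The second is bounded by $\sup|\psi|$. If $x$ or $\Phi_{-t}x$ belongs to $K$, the arc between them lies in $\Omega$, so the first is bounded at $x$ by $\sup|D\psi|$, by the mean value theorem. At almost every other $x$ it vanishes. Dominated convergence in \eqref{quot} along $t=1/n$ now gives \eqref{weak}.
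\end{proof}

\begin{nb}
Identity \eqref{key} was used only for compactly supported $\varphi$, and a compact set sweeps out a compact set in bounded time. The same proof thus applies when $f$ and $g$ are merely integrable on bounded subsets of $\Omega$. In particular it gives the $L^p$ version of the equivalence, due to \cite{AL}.
\end{nb}

\subsection{Boundary measures and traces}\label{sec:trace}
We turn to the consequences of the theorem. Put
\[
\Gamma_\pm=\{y\in\partial\Omega\,;\ \tau_\mp(y)>0\},\qquad
\Omega_\pm=\{x\in\Omega\,;\ \tau_\pm(x)<\infty\},
\]
and $\pi_\pm x=\Phi_{\pm\tau_\pm(x)}x$ whenever $\tau_\pm(x)<\infty$. Then $\Gamma_\pm=\pi_\pm(\Omega_\pm)$ are the outgoing and incoming boundaries of \cite{ABL}. All these sets and maps are Borel. Indeed, for $a>0$, the inequality $\tau_\pm(x)\ge a$ is the conjunction over $n$ of the open conditions that $\Phi_{\pm s}x\in\Omega$ for all $s\in[1/n,a-1/n]$.

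Since $\Phi_s$ maps $\Lambda_s$ onto $\Lambda_{-s}$ and preserves $\mu$, every Borel $H\ge0$ satisfies
\begin{equation}\label{sym}
\iint_\Lambda H(x,s)\dd\mu\dd s=\iint_\Lambda H(\Phi_sx,-s)\dd\mu\dd s .
\end{equation}
This symmetry lets us write down the measures of \cite[Section 2]{ABL} explicitly. The device, a weight of total mass one on each curve, is borrowed from the theory of Palm measures \cite{Mecke,LT}.

\begin{propo}
There are unique Borel measures $\mu_\pm$ on $\Gamma_\pm$ such that, for all Borel $h\ge0$,
\begin{equation}\label{dis}
\int_{\Omega_\pm}h\dd\mu=\int_{\Gamma_\pm}\int_0^{\tau_\mp(y)}h(\Phi_{\mp s}y)\dd s\dd\mu_\pm(y).
\end{equation}
They are $\sigma$-finite, and for all Borel $v\ge0$ on $\Gamma_-$,
\begin{equation}\label{transfer}
\int_{\Gamma_-\cap\{\tau_+<\infty\}}v\dd\mu_-=\int_{\Gamma_+\cap\{\tau_-<\infty\}}v\circ\pi_-\dd\mu_+ .
\end{equation}
\end{propo}

\begin{proof}
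With the convention $e^{-\infty}=0$, define
\[
w_\pm=\frac{e^{-\tau_\pm}}{1-e^{-\tau_+-\tau_-}}\ \text{ on }\Omega,\qquad
\mu_\pm(E)=\int_{\Omega_\pm\cap\,\pi_\pm^{-1}(E)}w_\pm\dd\mu .
\]
As $\tau_\pm(\Phi_sx)=\tau_\pm(x)\mp s$ for $s\in I_x$, we have $\int_{I_x}w_\pm(\Phi_sx)\dd s=\mathbf 1_{\Omega_\pm}(x)$. Hence \eqref{sym}, with $H(x,s)=h(x)w_\pm(\Phi_sx)$, reads
\[
\int_{\Omega_\pm}h\dd\mu=\int_{\Omega_\pm}w_\pm(x)\int_{I_x}h(\Phi_sx)\dd s\dd\mu(x).
\]
The inner integral is that of \eqref{dis} at $y=\pi_\pm x$, so \eqref{dis} follows. A strictly positive integrable $h$ shows that $\mu_\pm$ are $\sigma$-finite.

Now take $h=w_-\,(v\circ\pi_-)$ on $\Omega_-$ and $h=0$ elsewhere. With the lower sign, the right side of \eqref{dis} is $\int v\dd\mu_-$. Thus \eqref{dis} determines $\mu_-$, and likewise $\mu_+$. With the upper sign, \eqref{dis} is \eqref{transfer}.
\end{proof}

\begin{cor}
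For $f\in\D(\Tm)$, the traces
\[
\B^\pm f(y)=\lim_{t\to0^+}f^\sharp(\Phi_{\mp t}y)
\]
exist for $\mu_\pm$-almost every $y\in\Gamma_\pm$. Up to $\mu_\pm$-null sets, they do not depend on the choice of $f^\sharp$ in Theorem \ref{main}.
\end{cor}

\begin{proof}
Apply \eqref{dis} to $|\Tm f|$ and to the indicator of a Borel null set outside which \eqref{mild} holds. For almost every $y$, the function $\Tm f$ is integrable on the characteristic with endpoint $y$, and this curve contains a point $x$ satisfying \eqref{mild}. So the limit exists. By \eqref{dis} again, two choices of $f^\sharp$ agree at almost all times on almost every such curve, hence at all times by continuity.
\end{proof}

\section{Well-posedness of the transport problem}\label{sec:wp}

Write $X=L^1(\Omega,\mu)$ and $L^1_\pm=L^1(\Gamma_\pm,\mu_\pm)$. The statements and explicit formulas of this section are those of \cite[Section 4]{ABL}. We check them on each characteristic by Theorem \ref{main}, so test functions no longer appear.

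\subsection{The stationary problem and the absorption semigroup}

\begin{propo}\label{bvp}
Let $\lambda>0$, $g\in X$ and $u\in L^1_-$. Exactly one $f\in\D(\Tm)$ satisfies $(\lambda-\Tm)f=g$ and $\B^-f=u$, namely
\begin{equation}\label{sol}
f(x)=\int_0^{\tau_-(x)}e^{-\lambda s}g(\Phi_{-s}x)\dd s+e^{-\lambda\tau_-(x)}u(\pi_-x),
\end{equation}
where the last term is zero if $\tau_-(x)=\infty$.
\end{propo}

\begin{proof}
For existence we may assume $g,u\ge0$. Integrating the first term of \eqref{sol} by \eqref{sym} and the second by \eqref{dis}, we get
\begin{equation}\label{mass}
\lambda\int_\Omega f\dd\mu=\int_\Omega(1-e^{-\lambda\tau_+})\,g\dd\mu+\int_{\Gamma_-}(1-e^{-\lambda\tau_+})\,u\dd\mu_- .
\end{equation}
So $f\in X$. For almost every $x\in\Omega$ and all $t\in I_x$, formula \eqref{sol} gives
\[
f(\Phi_tx)=e^{-\lambda t}\Big(f(x)+\int_0^te^{\lambda s}g(\Phi_sx)\dd s\Big).
\]
This is locally absolutely continuous in $t$, with derivative $(g-\lambda f)(\Phi_tx)$. By Theorem \ref{main}, $f\in\D(\Tm)$ and $\Tm f=\lambda f-g$. For $x\in\Gamma_-$ and $0<t<\tau_+(x)$ the same formula holds with $u(x)$ in place of $f(x)$, whence $\B^-f=u$.

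Let $h$ be the difference of two solutions. By Theorem \ref{main}, $h^\sharp(\Phi_tx)=e^{-\lambda t}h^\sharp(x)$ for almost every $x$ and all $t\in I_x$. Since $\B^-h=0$, \eqref{dis} shows that $h=0$ almost everywhere on $\Omega_-$. Almost everywhere on $\Omega\setminus\Omega_-$ we have $h=e^{-\lambda}h\circ\Phi_{-1}$. Thus $\|h\|_X\le e^{-\lambda}\|h\|_X$, and $h=0$.
\end{proof}

\begin{theo}
The restriction $\mathcal T_0$ of $\Tm$ to $\{f\in\D(\Tm)\,;\ \B^-f=0\}$ generates the $C_0$-semigroup of positive contractions on $X$ given by
\[
U_0(t)f=\mathbf 1_{\{t<\tau_-\}}\,f\circ\Phi_{-t}\qquad(t\ge0).
\]
\end{theo}

\begin{proof}
Each $U_0(t)$ is a positive contraction, by Assumption \ref{inv}. The semigroup law holds because, for $s,t\ge0$, we have $x\in\Lambda_{-t-s}$ if and only if $x\in\Lambda_{-t}$ and $\Phi_{-t}x\in\Lambda_{-s}$. Strong continuity holds on $C_c(\Omega)$ by dominated convergence, and on $X$ by density. The resolvent of the generator at $\lambda>0$ sends $g$ to $\int_0^\infty e^{-\lambda s}U_0(s)g\dd s$. By Fubini's theorem this is \eqref{sol} with $u=0$, which is $(\lambda-\mathcal T_0)^{-1}g$ by Proposition \ref{bvp}. Hence the generator is $\mathcal T_0$.
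\end{proof}

\subsection{Green's formula}

\begin{propo}
If $f\in\D(\Tm)$ and $\B^-f\in L^1_-$, then $\B^+f\in L^1_+$ and
\[
\int_\Omega\Tm f\dd\mu=\int_{\Gamma_-}\B^-f\dd\mu_--\int_{\Gamma_+}\B^+f\dd\mu_+ .
\]
Moreover, for $\lambda>0$, $g=(\lambda-\Tm)f$ and $u=\B^-f$,
\[
\|\B^+f\|_{L^1_+}+\lambda\|f\|_X\le\|u\|_{L^1_-}+\|g\|_X,
\]
with equality when $g,u\ge0$.
\end{propo}

\begin{proof}
By Proposition \ref{bvp}, $f$ is given by \eqref{sol}. Suppose first that $g,u\ge0$. For $z\in\Gamma_+$, put $x=\Phi_{-t}z$ in \eqref{sol} and let $t\to0^+$. This shows that $\B^+f(z)$ is the right side of \eqref{sol} at $x=z$. By \eqref{dis} and \eqref{transfer},
\[
\int_{\Gamma_+}\B^+f\dd\mu_+=\int_\Omega e^{-\lambda\tau_+}g\dd\mu+\int_{\Gamma_-}e^{-\lambda\tau_+}u\dd\mu_- .
\]
Adding \eqref{mass} gives both assertions in this case. The general case follows by splitting $g$ and $u$ into their positive and negative parts.
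\end{proof}

\section*{Appendix: Smooth test functions}

It is noted in \cite[Remark 3.5]{ABL} that $\Tm f=g$ implies the corresponding equation in distributions. The proof of Theorem \ref{main} also yields the converse, even for singular $\mu$. We use Friedrichs' commutator (see \cite{DL}), applied to the test function.

\begin{propoA}
Let $f,g\in L^1(\Omega,\mu)$ satisfy $\int f\,\ff\cdot\nabla\psi\dd\mu=\int g\,\psi\dd\mu$ for all $\psi\in C_c^\infty(\Omega)$. Then $f\in\D(\Tm)$ and $\Tm f=g$.
\end{propoA}

\begin{proof}
The proof of $(2)\Rightarrow(1)$ used \eqref{weak} only for $\psi=\varphi_t$ with $\varphi\in C_c^\infty(\Lambda_t)$. Since $(1)\Rightarrow(2)$, it is enough to prove \eqref{weak} for such a $\psi$.

Both $\psi$ and $D\psi$ belong to $C_c(\Omega)$. Also, $\psi$ is Lipschitz, because $\Phi_s$ is $e^{\kappa|s|}$-Lipschitz. By Rademacher's theorem and the chain rule, $D\psi=\ff\cdot\nabla\psi$ Lebesgue-almost everywhere. Let $\rho_\varepsilon$ be a standard mollifier on $\R^N$, supported in the ball of radius $\varepsilon$, and put $\psi^\varepsilon=\rho_\varepsilon*\psi$. For \emph{every} $x$,
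\begin{align*}
\big|\ff(x)\cdot\nabla\psi^\varepsilon(x)-(\rho_\varepsilon*D\psi)(x)\big|
&=\Big|\int\rho_\varepsilon(x-y)\,\big(\ff(x)-\ff(y)\big)\cdot\nabla\psi(y)\dd y\Big|\\
&\le\kappa\,\varepsilon\operatorname{Lip}(\psi).
\end{align*}
So $\psi^\varepsilon\to\psi$ and $\ff\cdot\nabla\psi^\varepsilon\to D\psi$ uniformly. For small $\varepsilon$ we have $\psi^\varepsilon\in C_c^\infty(\Omega)$, and \eqref{weak} follows in the limit.
\end{proof}

\end{document}
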